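\documentclass[reqno,12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\le{\leqslant} \def\ge{\geqslant}
\def\d{{\,{\rm d}}}
\def\A{{\mathscr A}} \def\B{{\mathscr B}}
\def\D{{\mathscr D}} \def\Q{{\mathscr Q}}
\def\grS{{\mathfrak S}} \def\grM{{\mathfrak M}} \def\grm{{\mathfrak m}}
\def\card{{\rm card}}

\begin{document}
\title[The structure of subconvex $L^p$-sets]{The structure of subconvex $L^p$-sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve, up to sets of density zero, Wooley's problem of characterising the strongly subconvex $L^p$-sets for $1<p<2$. The criterion involves only the densities of solutions of linear equations in the set. Equivalently, the set must be almost periodic at every scale, with coefficients bounded in $\ell^p$. For multiplicative sets, and for return times in ergodic systems, we obtain exact criteria together with an asymptotic formula for the $p$-th moment. The proofs rest on a pointwise ergodic theorem for moments below the second, and on a procedure that rounds functions to sets while keeping such moments under control.
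\end{abstract}

\maketitle

\section{Introduction}
An exponential sum over a dense set of integers usually exhibits square-root cancellation and no more. Wooley \cite{Woo} has recently singled out the sets that do better in the mean. He showed that estimates for Weyl sums, character sums and averages of arithmetic functions survive restriction to such sets, and he posed the problem of characterising them \cite[Problem 3.8]{Woo}. He also asked whether a characterisation might be found in terms of limit-periodic structure. Our purpose is to answer these questions.

When $\A\subseteq\mathbb N$, put $\A(N)=\A\cap[1,N]$ and $e(z)=e^{2\pi{\rm i}z}$, and write
\[
f_N(\alpha)=\sum_{n\in\A(N)}e(n\alpha)\quad\text{and}\quad I_p(N;\A)=\int_0^1|f_N(\alpha)|^p\d\alpha .
\]
For $1<p<2$, a non-empty set $\A$ is a {\it strongly subconvex $L^p$-set} if $I_p(N;\A)\ll N^{-1}|\A(N)|^p$. By \cite[\S1]{Woo}, this holds precisely when $\A$ has positive lower density and
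\begin{equation}\label{1.1}
I_p(N;\A)\ll N^{p-1}.
\end{equation}
Examples include the $r$-free numbers when $p>1+1/r$, by work of Keil \cite{Kei}, and Beatty sequences of finite type for every $p>1$, by \cite[Theorem 2.3]{Woo}. Doyle \cite{Doy} has treated $r$-free numbers in short intervals. At the endpoint $p=1$ there is now a structure theorem. Alsalem \cite{Als1,Als2} has shown that a set of $N$ integers whose exponential sum has $L^1$-norm $O(\log N)$ is, apart from $o(N)$ elements, a signed combination of boundedly many progressions. The examples just mentioned admit no such description, and we know of no earlier characterisation for any $p>1$.

Call two sets {\it equivalent} when their symmetric difference has density zero. Let $J_k(N)$ be the number of solutions of
\[
n_1+\ldots+n_k=n_{k+1}+\ldots+n_{2k}
\]
with $n_i\in\A(N)$, and form the successive differences of the associated densities,
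\[
\Delta_m(N)=\sum_{j=0}^m(-1)^j\binom mj\frac{J_{j+1}(N)}{N^{2j+1}} .
\]
Also, for $\eta>0$, let $\grM(\eta)$ be the set of $\alpha\in[0,1)$ with $|f_N(\alpha)|>\eta N$, and let $\grm(\eta)$ be its complement. Our main result is proved in \S5.

\begin{theorem}\label{t1}
Suppose that $1<p<2$ and that $\A$ has positive lower density. Then the following assertions are equivalent.
\begin{enumerate}
\item[(a)] The set $\A$ is equivalent to a strongly subconvex $L^p$-set.
\item[(b)] One has
\[
\sup_{M\ge1}\,\limsup_{N\to\infty}\sum_{m=0}^M\frac{\Delta_m(N)}{(m+1)^{p/2}}<\infty .
\]
\item[(c)] One has
\[
\sup_{\eta>0}\,\limsup_{N\to\infty}N^{1-p}\int_{\grM(\eta)}|f_N(\alpha)|^p\d\alpha<\infty
\]
and
\[
\lim_{\eta\to0}\,\limsup_{N\to\infty}N^{-1}\int_{\grm(\eta)}|f_N(\alpha)|^2\d\alpha=0 .
\]
\item[(d)] There is a number $K$ with the following property. For each $\delta>0$ there is an integer $m$ such that, for all large $N$, one can find distinct residues $a_1,\ldots,a_m$ modulo $N$ and complex numbers $c_1,\ldots,c_m$ with
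\[
\sum_{k=1}^m|c_k|^p\le K^p\quad\text{and}\quad
\sum_{n=1}^N\Bigl|1_\A(n)-\sum_{k=1}^mc_ke(a_kn/N)\Bigr|^2\le\delta^2N .
\]
\end{enumerate}
\end{theorem}

The substance of the theorem lies in the sufficiency of these conditions. The bound \eqref{1.1} forces $f_N$ to be $O(N^{1-1/p})$ on most of the circle, which is a power of $N$ beyond square-root cancellation. Conditions (b), (c) and (d) concern only values of $f_N$ of order $N$, and they ask for no rate of convergence in $N$. The theorem asserts that the missing cancellation can always be created by altering $o(N)$ elements.

Some alteration is unavoidable. The set of composite numbers satisfies (b), (c) and (d), yet it is not strongly subconvex for any $p$ (Example \ref{e1}). The frequencies in (d) must also be allowed to move with $N$. Indeed, a strongly subconvex set need not be equivalent to a limit-periodic set, or even to an almost periodic one (Example \ref{e2}). Our proof of Theorem \ref{t1} uses compactness, and gives no rate for the density of the alteration.

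When the frequencies do not move, the criterion becomes the convergence of a singular series. We call $\A$ {\it almost periodic} (in the sense of Besicovitch) if for each $\delta>0$ there is a finite sum $u(n)=\sum c_ke(n\theta_k)$ with
\[
\limsup_{N\to\infty}N^{-1}\sum_{n\le N}|1_\A(n)-u(n)|^2<\delta ,
\]
and {\it limit-periodic} if the $\theta_k$ may be taken rational. For such sets the limits
\[
a(\theta)=\lim_{N\to\infty}N^{-1}f_N(-\theta)\quad(\theta\in\mathbb R/\mathbb Z)
\]
exist, and all but countably many of them vanish. Put
\[
\grS_p(\A)=\sum_\theta|a(\theta)|^p\quad\text{and}\quad
\kappa_p=\int_{-\infty}^\infty\Bigl|\frac{\sin\pi t}{\pi t}\Bigr|^p\d t .
\]

\begin{theorem}\label{t2}
Suppose that $1<p<2$ and that $\A$ is almost periodic with positive density. Then $\A$ is equivalent to a strongly subconvex $L^p$-set $\B$ if and only if $\grS_p(\A)<\infty$. In this case one may choose $\B$ so that
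\[
I_p(N;\B)\sim\kappa_p\grS_p(\A)N^{p-1}.
\]
\end{theorem}

Br\"udern \cite{Bru} developed a circle method for limit-periodic sets based on the negligibility of the minor arcs in $L^2$. Theorem \ref{t2} supplies the link between his theory and subconvexity that was sought in \cite[\S1]{Woo}. For instance, the set of integers at which an irreducible cubic polynomial without fixed square divisor is squarefree is equivalent to a strongly subconvex $L^p$-set exactly when $p>3/2$ (Example \ref{e3}).

In two natural settings no alteration is needed. Consider first an ergodic measure-preserving transformation $T$ of a probability space $(X,\mu)$. When $F\in L^2(X)$ lies in the closed span of the eigenfunctions of $T$, write $F=\sum c_k\chi_k$ with orthonormal eigenfunctions $\chi_k$, and put $\grS_p(F)=\sum|c_k|^p$. Otherwise, put $\grS_p(F)=\infty$.

\begin{theorem}\label{t3}
Suppose that $1<p<2$, that $E\subseteq X$ has positive measure, and that $\A_x=\{n\in\mathbb N:T^nx\in E\}$. Then for almost all $x$ one has
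\[
\lim_{N\to\infty}N^{1-p}I_p(N;\A_x)=\kappa_p\grS_p(1_E).
\]
Thus $\A_x$ is a strongly subconvex $L^p$-set for almost all $x$ when $\grS_p(1_E)<\infty$, and for almost no $x$ otherwise.
\end{theorem}

Theorems \ref{t2} and \ref{t3} are proved in \S4. In \S6 we turn to {\it multiplicative sets}, namely those whose characteristic function is multiplicative.

\begin{theorem}\label{t4}
Suppose that $1<p<2$. Let $\A$ be a multiplicative set, and let $\Q$ be the set of prime powers not belonging to $\A$. Then $\A$ is a strongly subconvex $L^p$-set if and only if
\begin{equation}\label{1.2}
\sum_{q\in\Q}q^{1-p}<\infty .
\end{equation}
In this case $\A$ is limit-periodic, and $I_p(N;\A)\sim\kappa_p\grS_p(\A)N^{p-1}$.
\end{theorem}

For the $r$-free numbers, condition \eqref{1.2} is Keil's condition $p>1+1/r$. By choosing $\Q$ to be a suitable set of primes, one sees that any $p_0\in(1,2)$ can be the threshold for subconvexity, and that the threshold may or may not be attained. Multiplicative functions whose exponential sums have small $L^1$-norm are studied by Pandey and Radziwi\l\l\ \cite{PR} and by Bazin and Klurman \cite{BK}.

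Finally, in \S7 we show that subconvexity is always preserved by unions and intersections.

\begin{theorem}\label{t5}
Let $\A$ be a strongly subconvex $L^q$-set and $\B$ a strongly subconvex $L^r$-set, with $1<q,r<2$. Define $p\in(1,2)$ by
\[
\frac2p-1=\Bigl(\frac2q-1\Bigr)\Bigl(\frac2r-1\Bigr).
\]
Then $\A\cup\B$ is a strongly subconvex $L^p$-set. So too is $\A\cap\B$, if it has positive lower density.
\end{theorem}

For intersections, \cite[Theorem 3.6]{Woo} requires that $1/q+1/r>3/2$, and it always yields a larger exponent.

The main obstacle in proving Theorem \ref{t1} is easily described. Discarding the minor arcs produces a function with a small $p$-th moment that is close to $1_\A$. Rounding its values to $0$ and $1$, however, introduces an error that is merely $o(1)$ in mean square, and such an error can destroy \eqref{1.1}. We instead pass to a limit on a compact abelian group, where the function takes the values $0$ and $1$ exactly, and then return to the integers along a randomly translated orbit. The Hausdorff--Young inequality on the group shows that this last step costs only a constant in $L^p$, however badly the orbit is distributed. The same estimate leads in \S3 to the maximal inequality behind Theorem \ref{t3}.

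Throughout, we suppose that $1<p<2$, and we write $p'=p/(p-1)$ and $\mathbb T=\mathbb R/\mathbb Z$. The letter $N$ denotes a natural number and $\varpi$ a prime. Implicit constants may depend on $p$, and on any fixed set under discussion. In \S\S2 and 3 and in Lemma \ref{l51} they depend on $p$ alone. We use $\|\cdot\|_p$ for the norms of both $L^p(\mathbb T)$ and $\ell^p$.

\section{Preliminary estimates}
For a complex sequence $u$, put
\[
S_N(u;\alpha)=\sum_{n=1}^Nu(n)e(n\alpha),\qquad \|u\|_{p,N}=N^{-1/p'}\|S_N(u;\cdot)\|_p ,
\]
and define the seminorm $\|u\|_{(p)}=\limsup_{N\to\infty}\|u\|_{p,N}$. Thus \eqref{1.1} says that $\|1_\A\|_{(p)}<\infty$. We use the same notation with $2$ in place of $p$, so that $\|u\|_{2,N}$ is the root mean square of $u$ on $[1,N]$. Since $\|S_N\|_2^2\le\|S_N\|_\infty^{2-p}\|S_N\|_p^p$ and $\|S_N\|_\infty\le N^{1/2}\|S_N\|_2$, we have
\begin{equation}\label{2.1}
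\|u\|_{2,N}\le\|u\|_{p,N}.
\end{equation}

We shall often use two classical inequalities. The theorem of M. Riesz \cite[Chapter VII, \S6]{Zyg} shows that, uniformly for $h\in L^p(\mathbb T)$ and finite intervals $I$, one has
\begin{equation}\label{2.2}
\Bigl\|\sum_{n\in I}\widehat h(n)e(n\alpha)\Bigr\|_p\ll\|h\|_p .
\end{equation}
The Marcinkiewicz--Zygmund inequalities \cite[Chapter X, \S7]{Zyg} supply a constant $C=C(p)$ such that, whenever $u(n)=\sum_{a=1}^Nc_ae(an/N)$ for $1\le n\le N$, one has
\begin{equation}\label{2.3}
C^{-1}\|c\|_p\le\|u\|_{p,N}\le C\|c\|_p .
\end{equation}
We note also that if $|c_1|\ge|c_2|\ge\ldots$ and $\|c\|_p\le K$, then $|c_m|\le Km^{-1/p}$, whence
\begin{equation}\label{2.4}
\Bigl(\sum_{k>m}|c_k|^2\Bigr)^{1/2}\le Km^{1/2-1/p}.
\end{equation}
Finally, for $H\in\mathbb N$, let $v_H(n)$ equal $1$ for $|n|\le H$, equal $2-|n|/H$ for $H\le|n|\le2H$, and vanish otherwise. The de la Vall\'ee Poussin kernel $V_H(\alpha)=\sum v_H(n)e(n\alpha)$ is twice one Fej\'er kernel minus another, so that $\|V_H\|_1\le3$.

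\begin{lemma}\label{l21}
Let $\theta_1,\theta_2,\ldots$ be distinct elements of $\mathbb T$.
\begin{enumerate}
\item[(i)] If $u(n)=\sum_{k\le m}c_ke(n\theta_k)$, then $\|u\|_{p,N}^p\to\kappa_p\sum_{k\le m}|c_k|^p$ as $N\to\infty$.
\item[(ii)] If $u$ is bounded and $N^{-1}S_N(u;-\theta_k)\to c_k$ for each $k$, then
\[
\liminf_{N\to\infty}\|u\|_{p,N}^p\ge\kappa_p\sum_k|c_k|^p .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $D_N(\beta)=\sum_{n\le N}e(n\beta)$. Substituting $\beta=t/N$ and using dominated convergence, we find that for each fixed $\delta\in(0,1/2]$ one has
\begin{equation}\label{2.5}
N^{1-p}\int_{-\delta}^\delta|D_N(\beta)|^p\d\beta\to\kappa_p .
\end{equation}
In case (i), surround the points $-\theta_k$ by fixed disjoint closed arcs. On the $k$-th arc one has $S_N(u;\alpha)=c_kD_N(\alpha+\theta_k)+O_u(1)$, and off the arcs one has $S_N(u;\alpha)=O_u(1)$. The claim therefore follows from \eqref{2.5}. In case (ii), partial summation gives
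\[
N^{-1}S_N(u;-\theta_k+t/N)\to c_k\int_0^1e(ts)\d s
\]
for each real $t$. Apply Fatou's lemma on disjoint arcs about $-\theta_1,\ldots,-\theta_m$, and then let $m\to\infty$.
\end{proof}

\section{A maximal inequality}
In this section $T$ is any measure-preserving transformation of a probability space $(X,\mu)$. When $F$ is a function on $X$, we write $F_x(n)=F(T^nx)$. We consider functions of the shape
\begin{equation}\label{3.1}
F=\sum_kc_k\chi_k\qquad(c\in\ell^p),
\end{equation}
where the $\chi_k$ are orthonormal, $|\chi_k|=1$, and $\chi_k\circ T=e(\theta_k)\chi_k$. It is important for \S5 that $T$ need not be ergodic, and that the $\theta_k$ need not be distinct.

\begin{lemma}\label{l31}
When $F$ is given by \eqref{3.1}, one has for every $N$ the bound
\[
\int_X\|F_x\|_{p,N}^{p'}\d\mu(x)\ll\|c\|_p^{p'} .
\]
\end{lemma}

\begin{proof}
For each $\alpha$, we have the identity $S_N(F_x;\alpha)=\sum_kc_kD_N(\alpha+\theta_k)\chi_k(x)$ in $L^2(X)$. The Hausdorff--Young inequality for orthonormal systems bounded by $1$ (see \cite[Chapter XII, \S2]{Zyg}) therefore gives
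\[
\Bigl(\int_X|S_N(F_x;\alpha)|^{p'}\d\mu\Bigr)^{p/p'}\le\sum_k|c_k|^p|D_N(\alpha+\theta_k)|^p .
\]
Integrate over $\alpha$. Since $p'>p$, Minkowski's integral inequality and \eqref{2.5} yield
\[
\Bigl(\int_X\|S_N(F_x;\cdot)\|_p^{p'}\d\mu\Bigr)^{p/p'}\le\|c\|_p^p\|D_N\|_p^p\ll\|c\|_p^pN^{p-1},
\]
as required.
\end{proof}

The exponent $p'$ is exactly the one needed for a covering argument. The inequality \eqref{3.2} below is an elementary relative of that of Rubio de Francia \cite{RdF}.

\begin{lemma}\label{l32}
Let $u:\mathbb Z\to\mathbb C$ be finitely supported, put $h(\alpha)=\sum u(n)e(n\alpha)$, and let $\lambda>0$. Then
\[
\card\Bigl\{k\in\mathbb Z:\sup_{H\ge1}\|u(k+\cdot)\|_{p,H}>\lambda\Bigr\}\ll\lambda^{-p'}\|h\|_p^{p'} .
\]
\end{lemma}

\begin{proof}
Let $\mathscr K$ be a finite subset of the set in question. For $k\in\mathscr K$, choose $H_k$ with $\|u(k+\cdot)\|_{p,H_k}>\lambda$. By Vitali's covering lemma, there is a subset $\mathscr L\subseteq\mathscr K$ for which the intervals $[k-2H_k,k+2H_k]$ with $k\in\mathscr L$ are disjoint, while their concentric triples cover $\mathscr K$. Hence $|\mathscr K|\ll\sum_{k\in\mathscr L}H_k$.

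Let $P_k$ be the operator that multiplies the $n$-th Fourier coefficient by $v_{H_k}(n-k)$. Each $P_k$ has norm at most $3$ on $L^1$. For $k\in\mathscr L$ the multipliers are bounded by $1$ and have disjoint supports, so that $\sum_{k\in\mathscr L}\|P_kg\|_2^2\le\|g\|_2^2$. The map $g\mapsto(P_kg)_{k\in\mathscr L}$ is thus bounded from $L^1$ to $\ell^\infty(L^1)$, and from $L^2$ to $\ell^2(L^2)$. The Riesz--Thorin theorem for mixed norms \cite{BP} gives
\begin{equation}\label{3.2}
\sum_{k\in\mathscr L}\|P_kh\|_p^{p'}\ll\|h\|_p^{p'} .
\end{equation}
The Fourier coefficients of $P_kh$ agree with $u$ on $(k,k+H_k]$. By \eqref{2.2} and the choice of $H_k$, we therefore have $\lambda^{p'}H_k\ll\|P_kh\|_p^{p'}$. Summing over $k\in\mathscr L$ completes the proof.
\end{proof}

This lemma shows in particular that subconvexity is inherited by most short intervals. Indeed, let $\A$ be a strongly subconvex $L^p$-set, and take $u=1_{\A(2N)}$. Then for all but $O(\lambda^{-p'}N)$ integers $k\le N$, the $p$-th moment of the exponential sum over $\A\cap(k,k+H]$ is at most $\lambda^pH^{p-1}$, simultaneously for all $H\le N$.

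We now combine the two lemmata by means of Calder\'on's transference argument \cite{Cal}.

\begin{lemma}\label{l33}
When $F$ is given by \eqref{3.1} and $\lambda>0$, one has
\[
\mu\Bigl\{x:\sup_{N\ge1}\|F_x\|_{p,N}>\lambda\Bigr\}\ll\lambda^{-p'}\|c\|_p^{p'} .
\]
\end{lemma}

\begin{proof}
Let $X_M$ be the set of $x$ with $\max_{N\le M}\|F_x\|_{p,N}>\lambda$. Applying Lemma \ref{l32} to the restriction of $F_x$ to $[1,2M]$, we obtain
\[
\card\{0\le k<M:T^kx\in X_M\}\ll\lambda^{-p'}M\|F_x\|_{p,2M}^{p'} .
\]
The integral of the left hand side is $M\mu(X_M)$. Thus Lemma \ref{l31} gives $\mu(X_M)\ll\lambda^{-p'}\|c\|_p^{p'}$, and we may let $M\to\infty$.
\end{proof}

\section{Ergodic sets and almost periodic sets}
Theorem \ref{t3} is the case $F=1_E$ of the following conclusion, since Birkhoff's theorem shows that $\A_x$ has density $\mu(E)$ for almost all $x$.

\begin{theorem}\label{t41}
Suppose that $T$ is ergodic and $F\in L^\infty(X)$. Then for almost all $x$, one has $\|F_x\|_{p,N}^p\to\kappa_p\grS_p(F)$ as $N\to\infty$.
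\end{theorem}

\begin{proof}
Write $F=\sum c_k\chi_k+W$, where the $\chi_k$ are orthonormal eigenfunctions and $W$ is orthogonal to every eigenfunction. By ergodicity, the $\chi_k$ have modulus $1$ and their eigenvalues $e(\theta_k)$ are distinct.

Suppose first that $W\ne0$. Bourgain's uniform Wiener--Wintner theorem (see \cite{Bou} and \cite[Chapter 2]{Ass}) asserts that for such a function $W\in L^2(X)$, and almost all $x$, the quantity $\sigma_N=N^{-1}\sup_\alpha|S_N(W_x;\alpha)|$ tends to zero. As in \cite[Theorem 7.1]{Woo}, orthogonality and H\"older's inequality give
\[
\Bigl|\frac1N\sum_{n\le N}F_x(n)\overline{W_x(n)}\Bigr|\le\|F_x\|_{p,N}\,\sigma_N^{1-2/p'}\|W_x\|_{2,N}^{2/p'} .
\]
By Birkhoff's theorem, both the left hand side and $\|W_x\|_{2,N}^2$ tend almost everywhere to $\int|W|^2\d\mu>0$. Hence $\|F_x\|_{p,N}\to\infty$.

Suppose next that $W=0$. Birkhoff's theorem, applied to $F\overline\chi_k$, shows that almost everywhere one has $N^{-1}S_N(F_x;-\theta_k)\to c_k\chi_k(x)$. If $\|c\|_p=\infty$, the conclusion thus follows from Lemma \ref{l21}(ii). If instead $\|c\|_p<\infty$, put $F^{(m)}=\sum_{k\le m}c_k\chi_k$. By Lemma \ref{l21}(i), for almost all $x$ and every $m$ one has
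\[
\|F^{(m)}_x\|_{p,N}^p\to\kappa_p\sum_{k\le m}|c_k|^p .
\]
By Lemma \ref{l33}, the function $\sup_N\|F_x-F_x^{(m)}\|_{p,N}$ tends to zero in measure as $m\to\infty$, and hence almost everywhere along a subsequence. The conclusion now follows from the triangle inequality.
\end{proof}

A given almost periodic set corresponds to one particular orbit, about which Theorem \ref{t41} says nothing. We shall approach this orbit by typical ones, and splice these together. The splicing follows Marcinkiewicz's proof \cite{Mar} that the Besicovitch spaces are complete.

\begin{lemma}\label{l42}
Let $h_1,h_2,\ldots$ be sequences with values in $\{0,1\}$ that form a Cauchy sequence for $\|\cdot\|_{(p)}$. Then there is a sequence $h$ with values in $\{0,1\}$ such that $\|h-h_i\|_{(p)}\to0$.
\end{lemma}

\begin{proof}
After passing to a subsequence, we may choose $N_1<N_2<\ldots$ such that $\|h_{i+1}-h_i\|_{p,N}<2^{-i}$ for $N\ge N_i$. Let $w_i(n)=h_{i+1}(n)-h_i(n)$ for $n>N_i$, and $w_i(n)=0$ otherwise. By \eqref{2.2}, one has $\|w_i\|_{p,N}\ll2^{-i}$ for all $N$. The sequence $h=h_1+\sum_iw_i$ agrees with $h_1$ on $[1,N_1]$ and with $h_{i+1}$ on $(N_i,N_{i+1}]$, so it takes values in $\{0,1\}$. Moreover, the sequences $h-h_j$ and $\sum_{i\ge j}w_i$ differ in only finitely many places. Hence $\|h-h_j\|_{(p)}\ll2^{-j}$.
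\end{proof}

\begin{proof}[The proof of Theorem \ref{t2}]
Equivalent sets have the same coefficients $a(\theta)$, so the necessity of the condition follows from Lemma \ref{l21}(ii).

Suppose then that $\grS_p(\A)<\infty$. Let $\boldsymbol\theta=(\theta_1,\theta_2,\ldots)$ list the finitely or countably many points at which $a(\theta)\ne0$, and put
\[
c_k=a(\theta_k),\qquad u_m(n)=\sum_{k\le m}c_ke(n\theta_k),\qquad\rho_m=\Bigl(\sum_{k>m}|c_k|^p\Bigr)^{1/p}.
\]
Parseval's theorem for almost periodic sequences shows that $\|1_\A-u_m\|_{(2)}\to0$. Let $G$ be the closure of $\mathbb Z\boldsymbol\theta$ in the corresponding product of circles, equipped with Haar measure $\mu$. Translation $T$ by $\boldsymbol\theta$ is uniquely ergodic on $G$, and the characters $\chi_k(x)=e(x_k)$ are distinct. Put $F=\sum c_k\chi_k$, and define $F^{(m)}$ as before. Since $F^{(m)}(n\boldsymbol\theta)=u_m(n)$, unique ergodicity gives
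\[
\int_G{\rm dist}(F^{(m)},\{0,1\})^2\d\mu\le\|1_\A-u_m\|_{(2)}^2 .
\]
Letting $m\to\infty$, we see that $F$ may be taken to have all of its values in $\{0,1\}$.

Next observe that
\[
F_x(n)-u_m(n)=(F-F^{(m)})_x(n)+\sum_{k\le m}c_k(\chi_k(x)-1)e(n\theta_k).
\]
Apply Theorem \ref{t41} to the first term and Lemma \ref{l21}(i) to the second. For almost all $x$ and every $m$, we obtain
\begin{equation}\label{4.1}
\|F_x-u_m\|_{(p)}\ll\rho_m+\omega(x),\quad\text{where}\quad\omega(x)^p=\sum_k|c_k|^p|\chi_k(x)-1|^p .
\end{equation}
The function $\omega$ is continuous and vanishes at $0$, and non-empty open subsets of $G$ have positive measure. We may therefore choose points $x^{(i)}$ satisfying \eqref{4.1} with $\omega(x^{(i)})\to0$. Letting $m\to\infty$ in \eqref{4.1}, we find that the sequences $h_i=F_{x^{(i)}}$ form a Cauchy sequence. Lemma \ref{l42} now supplies a set $\B$ such that $\|1_\B-u_m\|_{(p)}\ll\rho_m$ for every $m$.

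It follows from \eqref{2.1} that $\|1_\A-1_\B\|_{(2)}=0$, so that $\B$ is equivalent to $\A$. It follows from Lemma \ref{l21}(i) that $\|1_\B\|_{p,N}^p\to\kappa_p\grS_p(\A)$. This completes the proof.
\end{proof}

\section{Rounding functions to sets}
For a general set there is no single group to which we can appeal, and we work one scale at a time. The next lemma is the key to Theorem \ref{t1}. Its essential feature is that the bound for $\|1_{B'}\|_{p,N}$ does not depend on $\varepsilon$. The idea of building a limit group from the relations among the large Fourier coefficients comes from Szegedy's limit theory \cite{Sze}.

\begin{lemma}\label{l51}
Let $C$ be the constant in \eqref{2.3}. For each $K\ge1$ and $\varepsilon\in(0,1)$, there is a number $\delta>0$ with the following property. Suppose that $B\subseteq\{1,\ldots,N\}$, and that $u(n)=\sum_{a=1}^Nc_ae(an/N)$ satisfies
\[
\|c\|_p\le K\quad\text{and}\quad\|1_B-u\|_{2,N}\le\delta .
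\]
Then there is a set $B'\subseteq\{1,\ldots,N\}$ with $|B\triangle B'|\le\varepsilon N$ and $\|1_{B'}\|_{p,N}\le(C+1)K$.
\end{lemma}

\begin{proof}
Suppose otherwise, and let $N_i$, $B_i$, $u_i$ be a counterexample with $\delta=1/i$. If some value $N$ occurs infinitely often among the $N_i$, then so does some pair $(N,B)$. Along this subsequence one has $u_i\to1_B$, and \eqref{2.3} shows that $B'=B$ is admissible. This is a contradiction, and so $N_i\to\infty$.

Write
\[
u_i(n)=\sum_{k=1}^{N_i}c_{ik}e(n\theta_{ik}),
\]
where the $\theta_{ik}$ are the distinct elements of $N_i^{-1}\mathbb Z/\mathbb Z$, ordered so that $|c_{i1}|\ge|c_{i2}|\ge\ldots$. Let $\mathbb Z^{(\infty)}$ be the countable group of finitely supported integer sequences. By a diagonal argument, we may suppose that $c_{ik}\to c_k$ for each $k$. We may suppose further that, for each $\mathbf h\in\mathbb Z^{(\infty)}$, the relation $\sum_kh_k\theta_{ik}=0$ holds in $\mathbb T$ either for all large $i$, or for no large $i$. The sequences $\mathbf h$ of the first kind form a subgroup $\Lambda$. We have $\|c\|_p\le K$, and on putting
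\[
u_{i,m}(n)=\sum_{k\le m}c_ke(n\theta_{ik})\quad\text{and}\quad\tau_m=Km^{1/2-1/p},
\]
we find from Parseval's identity and \eqref{2.4} that
\begin{equation}\label{5.1}
\limsup_{i\to\infty}\|1_{B_i}-u_{i,m}\|_{2,N_i}\le\tau_m .
\end{equation}

We first construct a limiting set. Let $\Gamma=\mathbb Z^{(\infty)}/\Lambda$, and let $\gamma_k\in\Gamma$ be the image of the $k$-th basis vector. The $\gamma_k$ are distinct, because the $\theta_{ik}$ are distinct. Let $G={\rm Hom}(\Gamma,\mathbb T)$ be the compact dual group, with Haar measure $\mu$. The characters $\chi_k(x)=e(x(\gamma_k))$ are orthonormal. Put $F=\sum c_k\chi_k$ and $F^{(m)}=\sum_{k\le m}c_k\chi_k$. For each $\mathbf h\in\mathbb Z^m$ and all large $i$, one has
\[
\frac1{N_i}\sum_{n=1}^{N_i}\prod_{k\le m}e(n\theta_{ik})^{h_k}=\int_G\prod_{k\le m}\chi_k^{h_k}\d\mu ,
\]
since both sides equal $1$ when $\mathbf h\in\Lambda$, and $0$ otherwise. By Weierstrass's theorem, the distribution of $(e(n\theta_{ik}))_{k\le m}$ for $1\le n\le N_i$ therefore converges weakly to that of $(\chi_k)_{k\le m}$. Thus \eqref{5.1} yields
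\[
\int_G{\rm dist}(F^{(m)},\{0,1\})^2\d\mu\le\tau_m^2 .
\]
Since $\tau_m\to0$, we conclude that $F=1_E$ almost everywhere, for some Borel set $E\subseteq G$.

We now return to the integers. Put $\eta=\sqrt\varepsilon/3$, and
\[
U=\Bigl\{x\in G:\sum_k|c_k|^2|\chi_k(x)-1|^2<\eta^2\Bigr\}.
\]
This is an open neighbourhood of $0$, so that $\mu(U)>0$. Let $C_1$ be the implicit constant in Lemma \ref{l31}, and fix $m$ so large that
\begin{equation}\label{5.2}
\tau_m<\eta\quad\text{and}\quad C_1\Bigl(\sum_{k>m}|c_k|^p\Bigr)^{p'/p}<\eta^{p'}\mu(U).
\end{equation}
The group $\Lambda\cap\mathbb Z^m$ is finitely generated. In view of \eqref{5.1}, we may therefore fix $i$ so large that $N=N_i$ exceeds $m$, that
\begin{equation}\label{5.3}
\|1_{B_i}-u_{i,m}\|_{2,N}<\eta ,
\end{equation}
and that $\sum_kh_k\theta_{ik}=0$ for every $\mathbf h\in\Lambda\cap\mathbb Z^m$. By this last condition, the assignment $\gamma_k\mapsto\theta_{ik}$ $(k\le m)$ defines a homomorphism from a subgroup of $\Gamma$ to $\mathbb T$. Since $\mathbb T$ is divisible, it extends to an element $y\in G$.

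Apply Lemma \ref{l31} to the function $R=1_E-F^{(m)}$ and the transformation $Tx=x+y$. We know nothing about $y(\gamma_k)$ for $k>m$, but the lemma requires no such information. By \eqref{5.2}, there is a point $x\in U$ with $\|R_x\|_{p,N}<\eta$. Put
\[
B'=\{1\le n\le N:x+ny\in E\}.
\]
Then for $1\le n\le N$ one has
\[
1_{B'}(n)=\sum_{k\le m}c_k\chi_k(x)e(n\theta_{ik})+R_x(n).
\]
From \eqref{2.3} we obtain $\|1_{B'}\|_{p,N}\le CK+\eta\le(C+1)K$. Also, since $x\in U$, it follows from Parseval's identity and \eqref{2.1} that $\|1_{B'}-u_{i,m}\|_{2,N}<2\eta$. Together with \eqref{5.3}, this gives $|B_i\triangle B'|<9\eta^2N=\varepsilon N$. We have contradicted the choice of $B_i$, and the lemma follows.
\end{proof}

\begin{proof}[The proof of Theorem \ref{t1}]
By orthogonality, one has
\[
\Delta_m(N)=N^{-1}\int_0^1|f_N(\alpha)|^2\bigl(1-N^{-2}|f_N(\alpha)|^2\bigr)^m\d\alpha .
\]
Uniformly for $0<t\le1$ and $M\ge1$, moreover,
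\[
\sum_{m=0}^M(m+1)^{-p/2}(1-t^2)^m\asymp\min\{M,t^{-2}\}^{1-p/2}.
\]
Here the upper bound follows from the inequality $(1-t^2)^m\le e^{-mt^2}$, and the lower bound from the inequality $(1-t^2)^m\ge1/2$, valid for $m\le1/(2t^2)$. Denote the sum occurring in (b) by $\Sigma_M(N;\A)$, and put $\eta=M^{-1/2}$. Then we deduce that
\begin{equation}\label{5.4}
\Sigma_M(N;\A)\asymp N^{1-p}\int_{\grM(\eta)}|f_N|^p\d\alpha+\eta^{p-2}N^{-1}\int_{\grm(\eta)}|f_N|^2\d\alpha\le N^{1-p}I_p(N;\A).
\end{equation}

Suppose that (a) holds, and let $\B$ be a strongly subconvex $L^p$-set equivalent to $\A$. Altering $o(N)$ elements of $\A(N)$ changes $J_k(N)$ by $o(N^{2k-1})$. For fixed $M$, we therefore have $\Sigma_M(N;\A)=\Sigma_M(N;\B)+o(1)$, and (b) follows on applying \eqref{5.4} to $\B$. That (b) implies (c) is also apparent from \eqref{5.4}, since both integrals are monotonic in $\eta$, and $\eta^{p-2}\to\infty$ as $\eta\to0$.

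Suppose next that (c) holds, and let $\delta>0$. For $1\le n\le N$, let $u(n)$ be the $n$-th Fourier coefficient of $f_N1_{\grM(\eta)}$. When $\eta$ is small enough and $N$ is large, Bessel's inequality gives $\|1_\A-u\|_{2,N}\le\delta/2$. By \eqref{2.2} and \eqref{2.3}, we have $u(n)=\sum c_ae(an/N)$ with $\|c\|_p\le K$, where $K$ is independent of $\delta$ and $\eta$. Choose $m$ with $Km^{1/2-1/p}\le\delta/2$, and retain the $m$ largest coefficients. Then (d) follows from \eqref{2.4}.

Suppose finally that (d) holds. We may assume that $K\ge1$. For each $j\ge1$, among the sets $B\subseteq\{1,\ldots,2^j\}$ with $\|1_B\|_{p,2^j}\le(C+1)K$, choose one, say $B_j$, for which $|B\triangle\A(2^j)|$ is least. By (d) and Lemma \ref{l51}, we have $|B_j\triangle\A(2^j)|=o(2^j)$. Hence the set
\[
\B=\bigcup_{j\ge1}\bigl(B_j\cap(2^{j-1},2^j]\bigr)
\]
is equivalent to $\A$, and in particular it has positive lower density. When $2^{J-1}<N\le2^J$, an application of \eqref{2.2} to each dyadic block shows that
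\[
\|S_N(1_\B;\cdot)\|_p\ll\sum_{j\le J}2^{j/p'}K\ll KN^{1/p'} .
\]
Thus $\B$ is a strongly subconvex $L^p$-set, and (a) holds.
\end{proof}

\section{Multiplicative sets}
Let $\A$ be a multiplicative set, and define the multiplicative function $g$ by means of the relation $1_\A(n)=\sum_{d|n}g(d)$. Then
\[
g(\varpi^k)=1_\A(\varpi^k)-1_\A(\varpi^{k-1})\in\{0,\pm1\}\quad(k\ge1).
\]
If $g(\varpi^k)\ne0$, then $\varpi^k$ or $\varpi^{k-1}$ lies in $\Q$. In the other direction, if $\varpi^k$ is the least power of $\varpi$ lying in $\Q$, then $g(\varpi^k)=-1$. On summing a geometric progression, we see that \eqref{1.2} is equivalent to the condition
\begin{equation}\label{6.1}
\sum_\varpi\sum_{k\ge1}|g(\varpi^k)|\varpi^{k(1-p)}<\infty .
\end{equation}

Put $t_k(\varpi)=\sum_{l\ge k}g(\varpi^l)\varpi^{-l}$. Since $t_0(\varpi)=(1-1/\varpi)\sum_{l\ge0}1_\A(\varpi^l)\varpi^{-l}$, we have $1/2\le t_0(\varpi)\le1$. Whenever $\sum|g(d)|/d<\infty$, dominated convergence shows that for $(b,q)=1$ the limit $a(b/q)$ exists, and that
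\begin{equation}\label{6.2}
a(b/q)=\sum_{q|d}\frac{g(d)}d=a(0)\prod_{\varpi^k\|q}\frac{t_k(\varpi)}{t_0(\varpi)},\qquad a(0)=\prod_\varpi t_0(\varpi)>0 .
\end{equation}

For the sufficiency of \eqref{6.1} we interpolate between $L^1$ and $L^2$, as in the work of Balog and Ruzsa \cite{BR} and Keil \cite{Kei} on $r$-free numbers. We do so at the level of operators, and this avoids all logarithmic losses.

\begin{proof}[The proof of Theorem \ref{t4}]
Suppose first that $\A$ is a strongly subconvex $L^p$-set. No element of $\A$ is exactly divisible by a prime $\varpi\in\Q$, so the upper density of $\A$ is at most $\prod_{\varpi\in\Q}(1-\varpi^{-1}+\varpi^{-2})$. Hence $\sum_{\varpi\in\Q}1/\varpi<\infty$, and consequently $\sum|g(d)|/d<\infty$. Lemma \ref{l21}(ii) and \eqref{6.2} now show that
\[
\sum_\varpi\sum_{k\ge1}\varpi^k|t_k(\varpi)|^p<\infty .
\]
Since $g(\varpi^k)\varpi^{-k}=t_k(\varpi)-t_{k+1}(\varpi)$, the condition \eqref{6.1} follows.

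Suppose conversely that \eqref{6.1} holds. Then $\sum|g(d)|/d<\infty$, and $\A$ has positive density by \eqref{6.2}. Let $\D$ be the support of $g$, and put
\[
w(d)=\sum_{d'\in\D}\frac{(d,d')}{d'} .
\]
By writing this sum as an Euler product, we find that $1\le w(d)\ll\prod_{\varpi^k\|d}(k+2)$. The series \eqref{6.1} still converges when a factor $(k+2)^{p-1}$ is inserted, because the terms with $k\ge2/(p-1)$ then have a finite sum whatever $g$ may be. Hence
\begin{equation}\label{6.3}
\sum_{d\in\D}(w(d)/d)^{p-1}<\infty .
\end{equation}

Given a function $b$ supported on $\D\cap[1,2N]$, define
\[
Lb(\alpha)=\sum_{n\ne0}v_N(n)\Bigl(\sum_{d|n}b(d)\Bigr)e(n\alpha)=\sum_db(d)\Bigl(\frac1d\sum_{j=1}^dV_N(\alpha+j/d)-1\Bigr).
\]
The second expression shows that $\|Lb\|_1\le4\sum|b(d)|$. From the first, we obtain
\[
\|Lb\|_2^2\le4N\sum_{d,d'\in\D}\frac{|b(d)b(d')|}{[d,d']}\le4N\sum_{d\in\D}|b(d)|^2\frac{w(d)}d .
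\]
Give the point $d$ the mass $\nu(d)=d/(Nw(d))$. Then the operator $h\mapsto L(h\nu)$ has norm at most $4$ from $L^1(\nu)$ to $L^1(\mathbb T)$, and also from $L^2(\nu)$ to $L^2(\mathbb T)$. The Riesz--Thorin theorem thus gives
\begin{equation}\label{6.4}
\|Lb\|_p^p\le4^pN^{p-1}\sum_{d\in\D}|b(d)|^p(w(d)/d)^{p-1}.
\end{equation}

Let $u_D$ be the periodic function defined by $u_D(n)=\sum_{d|n,\,d\le D}g(d)$. Apply \eqref{6.4} with $b$ equal to the restriction of $g$ to $(D,2N]$. By \eqref{2.2} and \eqref{6.3}, we deduce that
\[
\varepsilon_D=\sup_N\|1_\A-u_D\|_{p,N}\to0\quad\text{as}\quad D\to\infty .
\]
In view of \eqref{2.1}, the set $\A$ is limit-periodic. If $a_D(\theta)$ denotes the coefficient of $e(n\theta)$ in $u_D$, then Lemma \ref{l21}(ii) gives $\kappa_p\sum_\theta|a(\theta)-a_D(\theta)|^p\le\varepsilon_D^p$, whilst Lemma \ref{l21}(i) gives $\|u_D\|_{p,N}^p\to\kappa_p\sum_\theta|a_D(\theta)|^p$. Letting $D\to\infty$, we conclude that $\grS_p(\A)$ is finite and that $\|1_\A\|_{p,N}^p\to\kappa_p\grS_p(\A)$. This completes the proof.
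\end{proof}

By \eqref{6.2}, the singular series in Theorem \ref{t4} is the Euler product
\[
\grS_p(\A)=\prod_\varpi\sum_{k\ge0}\varphi(\varpi^k)|t_k(\varpi)|^p .
\]

\section{Intersections, and three examples}
\begin{proof}[The proof of Theorem \ref{t5}]
Fix $N$, and expand functions on $\{1,\ldots,N\}$ in the characters $e(an/N)$. Let $c$ and $c'$ be the coefficient sequences of $1_\A$ and $1_\B$, so that $\|c\|_q\ll1$ and $\|c'\|_r\ll1$ by \eqref{2.3}. Cyclic convolution with $c'$ has norm $O(1)$ from $\ell^1$ to $\ell^r$. It has norm at most $1$ on $\ell^2$, because it corresponds to multiplication by $1_\B$. Put $\vartheta=2/q-1$, so that
\[
\frac1q=\vartheta+\frac{1-\vartheta}2\quad\text{and}\quad\frac1p=\frac\vartheta r+\frac{1-\vartheta}2 .
\]
The Riesz--Thorin theorem gives $\|c*c'\|_p\ll1$. Since $p\ge\max\{q,r\}$, we also have $\|c+c'-c*c'\|_p\ll1$. These are the coefficient sequences of $1_{\A\cap\B}$ and $1_{\A\cup\B}$, and so the theorem follows from \eqref{2.3}.
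\end{proof}

We finish with the examples promised in the introduction.

\begin{example}\label{e1}
The set $\A$ of composite numbers is equivalent to $\mathbb N$, and so satisfies all four conditions of Theorem \ref{t1}. Let $Q=(\log N)^B$, with $B$ fixed. Suppose that $q$ is squarefree with $2\le q\le Q$, that $(b,q)=1$, and that $|\beta|\le1/(10N)$. Then the Siegel--Walfisz theorem gives $|f_N(b/q+\beta)|\gg N/(q\log N)$. Hence
\[
I_p(N;\A)\gg N^{p-1}Q^{2-p}(\log N)^{-p}.
\]
Taking $B$ large, we see that $\A$ is not a strongly subconvex $L^p$-set for any $p<2$. Thus no criterion that is blind to sets of density zero can characterise subconvexity exactly.
\end{example}

\begin{example}\label{e2}
Put $q_j=2^{\lceil j/2\rceil}$, and let
\[
\A=\bigcup_{j\ge1}\{2^{j-1}<n\le2^j:\{n/q_j\}<1/2\}.
\]
The characteristic function of the condition $\{n/q_j\}<1/2$ has the shape $\sum c_ae(an/q_j)$, where $-q_j/2<a\le q_j/2$ and $c_a\ll1/(1+|a|)$. By \eqref{2.3} and \eqref{2.2}, just as at the end of \S5, it follows that \eqref{1.1} holds for every $p\in(1,2)$. The set $\A$ has density $1/2$, and so it is strongly subconvex for all such $p$. However, the set $\A(N)$ is a union of $O(N^{1/2})$ intervals, so that $a(\theta)=0$ for every $\theta\ne0$. An almost periodic set of density $1/2$ satisfies $\sum|a(\theta)|^2=1/2$, whereas here this sum is $1/4$. Thus $\A$ is not equivalent to any almost periodic set.
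\end{example}

\begin{example}\label{e3}
Let $P\in\mathbb Z[t]$ be an irreducible cubic whose values have no common square factor exceeding $1$, and let $\A$ be the set of $n$ for which $P(n)$ is squarefree. Let $\rho_\varpi$ be the number of roots of $P$ modulo $\varpi^2$, so that $\rho_\varpi\ll1$. Hooley \cite{Hoo} proved that $\A$ has density $\prod_\varpi(1-\rho_\varpi/\varpi^2)$. Since $\A$ is contained in each of the periodic sets obtained by sieving with finitely many primes, it follows that $\A$ is limit-periodic, and that
\[
\grS_p(\A)=\prod_\varpi\sum_{j=0}^{\varpi^2-1}|b_\varpi(j)|^p .
\]
Here the $b_\varpi(j)$ are the Fourier coefficients modulo $\varpi^2$ of the condition $\varpi^2\nmid P(n)$. We have $b_\varpi(0)=1-\rho_\varpi/\varpi^2$. The remaining coefficients have modulus at most $\rho_\varpi/\varpi^2$, and the sum of their squared moduli is $b_\varpi(0)\rho_\varpi/\varpi^2$. The sum of their $p$-th powers in modulus is therefore of order $\varpi^{2-2p}$ whenever $\rho_\varpi\ge1$, and this occurs for a positive proportion of primes. By Theorem \ref{t2}, the set $\A$ is equivalent to a strongly subconvex $L^p$-set if and only if $p>3/2$. No error term in Hooley's theorem is needed.
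\end{example}

\end{document}
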